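\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb S}
\newcommand{\BS}{\bS^{4n+3}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\DV}{\Delta_{\mathcal V}}

\title{A Short Derivation of the Subelliptic Heat Kernels\\ of the Quaternionic Hopf Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two formulas of Baudoin and Wang for the subelliptic heat kernel of the quaternionic sphere. Both come from writing the ordinary zonal harmonics in the basis of Chebyshev polynomials. The spectral expansion then follows from the binomial theorem, and the integral representation from one Gaussian integral. We also recover the Green function of the conformal sub-Laplacian and the heat kernel of the projected Hopf fibration.
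\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the sub-Laplacian $L$ of the quaternionic Hopf fibration
\[
\mathbf{SU}(2)\to\BS\to\mathbb{HP}^n,\qquad n\ge1 .
\]
Its heat kernel was computed by Baudoin and Wang \cite{BW}, and our aim is to obtain their formulas by a simpler argument.

To state them, regard $\BS$ as the unit sphere of $\mathbb H^{n+1}$, with Riemannian measure $\mu$ and north pole $o=(0,\dots,0,1)$. A point $q$ with $q_{n+1}\neq0$ has cylindric coordinates $r\in[0,\pi/2)$ and $\eta\in[0,\pi]$, defined by
\[
|q_{n+1}|=\cos r,\qquad \operatorname{Re}q_{n+1}=\cos r\cos\eta .
\]
Let $p_t$ be the heat kernel of $L$ issued from $o$, with respect to $\mu$. Let $q_t(\cos\delta)$ be the Riemannian heat kernel of $\BS$ at distance $\delta$; the function $q_t$ is entire. Finally, $P_k^{\alpha,\beta}$ denotes the Jacobi polynomial.

\begin{theorem}[Baudoin--Wang]\label{main}
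For $t>0$, the kernel $p_t$ is a function of $(r,\eta)\in[0,\pi/2)\times[0,\pi]$ and has the following two expressions, understood as limits when $\sin\eta=0$.
\begin{itemize}
\item[(1)] The spectral expansion
\begin{multline*}
p_t(r,\eta)=\sum_{m=0}^{\infty}\sum_{k=0}^{\infty}\alpha_{k,m}\,e^{-4[k(k+2n+m+1)+nm]t}\\
\times\frac{\sin (m+1)\eta}{\sin \eta}\,(\cos r)^mP_k^{2n-1,m+1}(\cos 2r),
\end{multline*}
with $\alpha_{k,m}=\frac{\Gamma(2n)}{2\pi^{2n+2}}(2k+m+2n+1)(m+1)\binom{k+m+2n}{2n-1}$.
\item[(2)] The integral representation
\[
p_t(r, \eta)=\frac{e^{-t}}{\sqrt{\pi t}\,\sin\eta} \int_0^{\infty} \sinh y\, \sin \Big(\frac{\eta y}{2t}\Big)\, e^{-\frac{y^2-\eta^2}{4t}}\, q_t( \cos r\cosh y )\, dy .
\]
\end{itemize}
\end{theorem}

The idea is as follows. The zonal harmonic of degree $N$ on $\BS$ is $Z_N(\cos r\cos\eta)$, where $Z_N$ is a multiple of a Gegenbauer polynomial. We expand the polynomial $x\mapsto Z_N(x\cos r)$ in Chebyshev polynomials of the second kind. At $x=\cos\eta$, each term is automatically an eigenfunction of $L$, and it already has the normalization that the heat kernel requires. Computing these terms by the binomial theorem gives (1). Evaluating the same identity at $x=\cosh y$ and integrating against a Gaussian gives (2), and for this the coefficients need not be known. The proof occupies Sections \ref{s:L}--\ref{s:int} and relies on the textbook theory of ordinary spherical harmonics.

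For comparison, the proof in \cite{BW} first computes $L$ and $\mu$ in cylindric coordinates. For (1), it separates variables, reduces the radial equation to Jacobi's equation, and finds the constants from the completeness and the norms of the Jacobi polynomials. For (2), it continues the backward heat semigroup of $\mathbf{SU}(2)$ analytically to a hyperbolic heat semigroup, whose kernel is then computed. None of these steps is needed here, and a single estimate justifies both the summation in (1) and the termwise integration in (2).

\medskip

As a second aim, we recover two further exact results of \cite{BW}: the Green function of the conformal sub-Laplacian in Section \ref{s:green}, and the subelliptic heat kernel of $\mathbb{CP}^{2n+1}$ in Section \ref{s:cp}. We do not revisit the applications to small-time asymptotics.

\medskip

Several of the ingredients have a long history. The commutation of the Laplacian with the vertical Laplacian, for submersions with totally geodesic fibers, is due to B\'erard-Bergery and Bourguignon \cite{BBB}. It was used to compute subelliptic heat kernels on $\mathbf{SU}(2)$ in \cite{BB}, on the CR sphere in \cite{CRS}, and in the present setting in \cite{BW}. Later accounts are \cite{Bau,BDW}, and the octonionic case is in \cite{BC}. The eigenfunctions in (1) are the quaternionic zonal harmonics, which appear in the work of Johnson and Wallach \cite{JW}. Closest to our point of view is the paper of Ahrens, Cowling, Martini and M\"uller \cite{ACMM}. They describe all the joint eigenspaces of the two Laplacians by means of complex spherical harmonics and $\mathfrak{su}(2)$ ladder operators. We only have to decompose one function in each degree, which requires neither tool. The generating function in Section \ref{s:spec} is the known one for the disk polynomials (see \cite[Section 5]{IZ}), and we prove what we use of it. The derivative that we apply to it is the one by which \cite{BW} relates the CR and quaternionic kernels, once both have been computed. Our contribution is the short route through these ingredients.

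\section{The heat kernel on $\BS$}

\subsection{The sub-Laplacian and spherical harmonics}\label{s:L}

We identify $\mathbf{SU}(2)$ with the sphere $\bS^3$ of unit quaternions, acting on $\BS$ by left multiplication. The fiber through $q$ is the image of the isometric embedding $g\mapsto gq$ of $\bS^3$. The Killing fields $T_1(q)=Iq$, $T_2(q)=Jq$, $T_3(q)=Kq$ form an orthonormal frame of the fibers, and their integral curves are great circles. So $\DV=T_1^2+T_2^2+T_3^2$ is both the Laplacian of the fibers and the vertical trace of the Hessian. The sub-Laplacian is the horizontal trace,
\[
L=\Delta-\DV,
\]
where $\Delta$ is the Laplace--Beltrami operator of $\BS$. Its heat kernel $p_t$ is the probability density, smooth by H\"ormander's theorem, such that $(e^{tL}f)(o)=\int p_tf\,d\mu$ for smooth $f$.

The Gegenbauer polynomials are defined by
\begin{equation}\label{geg}
(1-2sx+s^2)^{-\nu}=\sum_{N\ge0}C_N^\nu(x)s^N .
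\end{equation}
For $\nu=1$ they are the Chebyshev polynomials $U_m=C_m^1$, which satisfy
\[
U_m(\cos\eta)=\frac{\sin(m+1)\eta}{\sin\eta},\qquad U_m(\cosh y)=\frac{\sinh(m+1)y}{\sinh y}.
\]

We use the following classical facts; see \cite[Chapter IV]{SW} or \cite[Chapter 1]{DX}. The space $L^2(\mu)$ is the orthogonal sum of the spaces $\cH_N$ of spherical harmonics of degree $N\ge0$. Each $\cH_N$ is finite dimensional and rotation invariant, and $\Delta=-N(N+4n+2)$ on it. Its reproducing kernel is $Z_N(q\cdot q')$, where the dot is the Euclidean inner product and
\[
Z_N(x)=\frac{\Gamma(2n+1)}{2\pi^{2n+2}}\,(N+2n+1)\,C_N^{2n+1}(x).
\]
In particular, the zonal harmonic $\zeta_N(q)=Z_N(q\cdot o)=Z_N(\cos r\cos\eta)$ has $\|\zeta_N\|_2^2=Z_N(1)=O(N^{4n+2})$, and
\begin{equation}\label{repr}
f(o)=\langle\zeta_N,f\rangle,\qquad \|f\|_\infty\le Z_N(1)^{1/2}\|f\|_2\qquad(f\in\cH_N).
\end{equation}
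The Riemannian heat kernel is
\begin{equation}\label{qt}
q_t(x)=\sum_{N\ge0}e^{-N(N+4n+2)t}Z_N(x).
\end{equation}
This series is entire in $x$, because Cauchy's estimates in \eqref{geg} show that $Z_N$ grows at most exponentially in $N$ on bounded subsets of $\mathbb C$.

Since the $T_i$ generate rotations, they are skew-symmetric and preserve $\cH_N$. Thus $\DV$ and $L$ act on $\cH_N$ as symmetric matrices, and $e^{tL}$ acts there as a matrix exponential.

\subsection{The spectral expansion}\label{s:spec}

Since $U_0,\dots,U_N$ is a basis of the polynomials of degree at most $N$, there are unique coefficients $c_{N,m}(r)$, polynomial in $\cos r$, such that
\begin{equation}\label{key}
Z_N(x\cos r)=\sum_{m=0}^Nc_{N,m}(r)\,U_m(x)\qquad\text{for all }x\in\mathbb C .
\end{equation}
For $0\le m\le N$, put
\[
\lambda_{N,m}=N(N+4n+2)-m(m+2)\ \ge\ 4nN .
\]

\begin{proposition}\label{p:exp}
We have $|c_{N,m}(r)|\le Z_N(1)$ and, for $t>0$,
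\begin{equation}\label{exp}
p_t=\sum_{N=0}^\infty\sum_{m=0}^Ne^{-\lambda_{N,m}t}\,c_{N,m}(r)\,U_m(\cos\eta),
\end{equation}
where the series converges absolutely and uniformly.
\end{proposition}

\begin{proof}
On the dense open set $\{q_{n+1}\ne0\}$, let $F_{N,m}=c_{N,m}(r)U_m(\cos\eta)$, so that $\zeta_N=\sum_mF_{N,m}$. On each fiber $r$ is constant, and $\eta$ is the distance from the point where $q_{n+1}=\cos r$. The radial Laplacian of $\bS^3$ is $f\mapsto f+(f\sin\eta)''/\sin\eta$. Therefore
\[
\DV F_{N,m}=-m(m+2)F_{N,m}.
\]
These eigenvalues are distinct, so by Lagrange interpolation $F_{N,m}$ is a polynomial in $\DV$ applied to $\zeta_N$. Hence $F_{N,m}$ extends to an element of $\cH_N$, and $LF_{N,m}=-\lambda_{N,m}F_{N,m}$.

As $\DV$ is symmetric, the decomposition $\zeta_N=\sum_mF_{N,m}$ is orthogonal. Then \eqref{repr} gives
\[
\|F_{N,m}\|_\infty\le Z_N(1)^{1/2}\|\zeta_N\|_2=Z_N(1).
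\]
Taking $\eta=0$ yields the bound on $c_{N,m}$. It also follows that the series \eqref{exp} is dominated by
\begin{equation}\label{dom}
\sum_{N\ge0}(N+1)Z_N(1)e^{-4nNt}<\infty .
\end{equation}
Its $N$th term is $e^{tL}\zeta_N$. This is the component of $p_t$ in $\cH_N$, because for $f\in\cH_N$,
\[
\langle e^{tL}\zeta_N,f\rangle=\langle\zeta_N,e^{tL}f\rangle=(e^{tL}f)(o)=\langle p_t,f\rangle .\qedhere
\]
\end{proof}

Next we compute the coefficients. All that we need about Jacobi polynomials is their explicit expression, which is Rodrigues' formula expanded by the Leibniz rule \cite[(4.3.2)]{Sz}:
\begin{equation}\label{jac}
P_k^{\alpha,\beta}(\cos2r)=\sum_{l=0}^k\binom{k+\beta}{l}\binom{k+\alpha}{k-l}(-\sin^2r)^l(\cos^2r)^{k-l}.
\end{equation}

\begin{proposition}\label{p:coef}
The coefficient $c_{N,m}$ vanishes when $N-m$ is odd, and
\[
c_{2k+m,m}(r)=\alpha_{k,m}(\cos r)^mP_k^{2n-1,m+1}(\cos2r).
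\]
\end{proposition}

\begin{proof}
Put $z=e^{i\eta}\cos r$ with $0<\eta<\pi$, and consider the power series
\[
\Phi(a,b)=(1-az-b\bar z+ab)^{-2n}=\sum_{j,k\ge0}R_{j,k}\,a^jb^k .
\]
By symmetry $R_{k,j}=\overline{R_{j,k}}$. Since $\Phi=\big((1-b\bar z)-a(z-b)\big)^{-2n}$, the coefficient of $a^j$ is $\binom{j+2n-1}{2n-1}$ times
\[
\frac{(z-b)^j}{(1-b\bar z)^{2n+j}}=\sum_{l=0}^j\binom jl\frac{z^{j-l}(-b\sin^2r)^l}{(1-b\bar z)^{2n+l}},
\]
where we used $z-b=z(1-b\bar z)-b\sin^2r$. The coefficient of $b^{k-l}$ in $(1-b\bar z)^{-2n-l}$ is $\binom{k+2n-1}{k-l}\bar z^{k-l}$. So \eqref{jac} gives
\begin{equation}\label{R}
R_{j,k}=\binom{j+2n-1}{2n-1}z^{j-k}P_k^{2n-1,j-k}(\cos2r)\qquad(j\ge k).
\end{equation}

Let $D=-\frac1{\cos r\sin\eta}\frac{\partial}{\partial\eta}$. Then $D\Phi(s,s)=4ns\,(1-2s\cos r\cos\eta+s^2)^{-2n-1}$. Comparing the coefficients of $s^{N+1}$, we find
\begin{equation}\label{ZR}
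Z_N(\cos r\cos\eta)=\frac{\Gamma(2n)}{4\pi^{2n+2}}\,(N+2n+1)\sum_{j+k=N+1}DR_{j,k}.
\end{equation}
A term with $j=k$ is zero. The others come in pairs $(j,k)$, $(k,j)$ with $j=k+m+1$ and $N=2k+m$. By \eqref{R}, such a pair contributes
\[
D(R_{j,k}+R_{k,j})=2(m+1)\binom{k+m+2n}{2n-1}(\cos r)^mP_k^{2n-1,m+1}(\cos2r)\,U_m(\cos\eta).
\]
Thus \eqref{ZR} is the expansion \eqref{key} at $x=\cos\eta$, with the stated coefficients.
\end{proof}

Since $\lambda_{2k+m,m}=4[k(k+2n+m+1)+nm]$, the two propositions prove part (1) of Theorem \ref{main}.

\subsection{The integral representation}\label{s:int}

Part (2) of Theorem \ref{main} is the following statement, whose proof does not use Proposition \ref{p:coef}.

\begin{proposition}\label{p:int}
For $t>0$, $r\in[0,\pi/2)$ and $\eta\in[0,\pi]$, the integral below converges absolutely, and
\[
\frac{e^{-t}}{\sqrt{\pi t}} \int_0^{\infty} \sinh y\, \sin \Big(\frac{\eta y}{2t}\Big)\, e^{-\frac{y^2-\eta^2}{4t}}\, q_t( \cos r\cosh y )\, dy=p_t(r,\eta)\sin\eta .
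\]
\end{proposition}

\begin{proof}
By \eqref{qt}, and \eqref{key} at $x=\cosh y$,
\[
q_t(\cos r\cosh y)\sinh y=\sum_{N=0}^\infty\sum_{m=0}^Ne^{-N(N+4n+2)t}c_{N,m}(r)\sinh(m+1)y .
\]
For real $\ell$, parity and the Gaussian integral give
\begin{align*}
\frac1{\sqrt{\pi t}}\int_0^\infty\sinh(\ell y)\sin\Big(\frac{\eta y}{2t}\Big)e^{-\frac{y^2-\eta^2}{4t}}dy
&=\operatorname{Im}\frac1{\sqrt{4\pi t}}\int_{\R}e^{\ell y-\frac{(y-i\eta)^2}{4t}}dy\\
&=e^{\ell^2t}\sin\ell\eta .
\end{align*}
Take $\ell=m+1$ and integrate term by term. Since $\ell^2-1=m(m+2)$, the result is $\sin\eta$ times the series \eqref{exp}, as claimed. To justify the interchange, note that $\int_0^\infty\sinh(\ell y)e^{-y^2/4t}dy\le\sqrt{\pi t}\,e^{\ell^2t}$. Hence the integrals of the absolute values, with the factor $e^{-t}/\sqrt{\pi t}$, add up to at most $e^{\eta^2/4t}$ times \eqref{dom}.
\end{proof}

We divide by $\sin\eta$ and use the continuity of $p_t$ at $\eta=0$ and $\eta=\pi$. This completes the proof of Theorem \ref{main}.

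\begin{remark}
The cylindric part of $L$ was not needed, but it can be found by subtracting $\DV$ from $\Delta$, as is done for the octonionic fibration in \cite{BC}. Write $q=(\omega\sin r,g\cos r)$ with $\omega\in\bS^{4n-1}$ and $g\in\bS^3$. The metric is $dr^2+\sin^2r\,|d\omega|^2+\cos^2r\,|dg|^2$, and $\DV=\Delta_{\bS^3}$ on functions of $(r,g)$. On such functions, therefore,
\[
L=\frac{\partial^2}{\partial r^2}+\big((4n-1)\cot r-3\tan r\big)\frac{\partial}{\partial r}+\Big(\frac1{\cos^2r}-1\Big)\Delta_{\bS^3},
\]
in agreement with \cite{BW}.
\end{remark}

\subsection{The Green function}\label{s:green}

The series $\Phi$ also gives the Green function, which \cite{BW} deduces from the corresponding result on the CR sphere. Our argument combines Abel summation with a beta integral, in the spirit of the computation of Benson, Dooley and Ratcliff \cite{BDR} on the Heisenberg group. We use one more classical fact \cite[Chapters 5 and 6]{ABR}: if $f\in L^1(\mu)$ has components $f_N\in\cH_N$, then its Poisson integral $\sum_Ns^Nf_N$ tends to $f$ in $L^1(\mu)$ as $s\uparrow1$.

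\begin{theorem}[Baudoin--Wang]
The Green function of $-L+4n(n+1)$ with pole $o$ is
\[
G(r,\eta)=\frac{\Gamma(n)\Gamma(n+1)}{8\pi^{2n+2}\,(1-2\cos r\cos\eta+\cos^2r)^{n+1}} .
\]
\end{theorem}

\begin{proof}
The function $G=\int_0^\infty e^{-4n(n+1)t}p_t\,dt$ is integrable, and it is smooth away from $o$ by hypoellipticity. So it is enough to identify it almost everywhere, and we may assume $0<r<\pi/2$ and $0<\eta<\pi$. Its components are $G_N=\sum_mF_{N,m}/(\lambda_{N,m}+4n(n+1))$. For $N=2k+m$ and $j=k+m+1$,
\[
\frac{N+2n+1}{\lambda_{N,m}+4n(n+1)}=\frac{j+k+2n}{4(j+n)(k+n)}=\frac14\int_0^1(u^j+u^k)u^{n-1}du .
\]
The functions $\Phi$ and $D\Phi$ are holomorphic for $|a|,|b|<1$, because $|z-b|\le|1-b\bar z|$ there. Hence \eqref{ZR} gives, for $0<s<1$,
\[
\sum_{N\ge0}s^{N+1}G_N=\frac{\Gamma(2n)}{16\pi^{2n+2}}\,D\int_0^1\big(\Phi(su,s)+\Phi(s,su)\big)u^{n-1}du .
\]
For $a,b\in[0,1]$ we have $a+b\le1+ab$, so $\operatorname{Re}(1-az-b\bar z+ab)\ge1-\cos r>0$. We may therefore let $s\uparrow1$ under $D$ and under the integral. After the substitution $u\mapsto1/u$ in its second term, the integral becomes
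\[
\int_0^\infty\frac{u^{n-1}\,du}{(A+uB)^{2n}}=\frac{\Gamma(n)^2}{\Gamma(2n)}\,(AB)^{-n},\qquad A=1-\bar z,\quad B=1-z .
\]
This is Euler's beta integral when $A,B>0$, and it extends by analyticity to $\operatorname{Re}A,\operatorname{Re}B>0$. Finally, $AB=1-2\cos r\cos\eta+\cos^2r$ and $D\big[(AB)^{-n}\big]=2n(AB)^{-n-1}$.
\end{proof}

\section{The heat kernel on $\mathbb{CP}^{2n+1}$}\label{s:cp}

The quotient of $\BS$ by the circle $\{e^{I\theta}\}\subset\mathbf{SU}(2)$ is $\mathbb{CP}^{2n+1}$, and it carries the projected Hopf fibration
\[
\mathbb{CP}^1\to\mathbb{CP}^{2n+1}\to\mathbb{HP}^n .
\]
Its sub-Laplacian is $L$ acting on functions invariant under the circle. Let $h_t$ be its heat kernel issued from the image of $o$. To match the constants of \cite{BW}, we take as reference measure twice the image of $\mu$. An orbit has coordinates $(r,\phi)$ if it contains a point with $q_{n+1}=\cos r\,(\cos\phi+v\sin\phi)$, where $v$ is a unit vector in the span of $J$ and $K$. We write $\eta_\theta=\arccos(\cos\phi\cos\theta)$.

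\begin{theorem}[Baudoin--Wang]
For $t>0$, $r\in[0,\pi/2)$ and $\phi\in[0,\pi]$,
\begin{align*}
h_t(r,\phi)&=\frac1{2\pi}\int_0^\pi p_t(r,\eta_\theta)\,d\theta\\
&=\frac{e^{-t}}{2\pi\sqrt{\pi t}}\int_0^\pi\!\!\int_0^\infty\frac{\sinh y\,\sin\big(\frac{\eta_\theta y}{2t}\big)}{\sin\eta_\theta}\,e^{-\frac{y^2-\eta_\theta^2}{4t}}q_t(\cos r\cosh y)\,dy\,d\theta\\
&=\frac12\sum_{k,l\ge0}\alpha_{k,2l}\,e^{-4[k(k+2n+2l+1)+2nl]t}\\
&\hspace{7em}\times(\cos r)^{2l}P_l^{0,0}(\cos2\phi)P_k^{2n-1,2l+1}(\cos2r).
\end{align*}
\end{theorem}

\begin{proof}
The heat kernel measure on the quotient is the image of $p_t\,d\mu$, so $2h_t$ is the average of $p_t$ over the orbit. Along the orbit $r$ is constant and $\operatorname{Re}(e^{I\theta}q_{n+1})=\cos r\cos\phi\cos\theta$. This gives the first formula, and Theorem \ref{main}(2) gives the second. For the third, \eqref{geg} shows that for $|s|<1$,
\begin{align*}
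\sum_{m\ge0}\frac{s^m}{\pi}\int_0^\pi U_m(\cos\eta_\theta)\,d\theta
&=\frac1\pi\int_0^\pi\frac{d\theta}{1-2s\cos\phi\cos\theta+s^2}\\
&=(1-2s^2\cos2\phi+s^4)^{-1/2}.
\end{align*}
Hence the average of $U_m(\cos\eta_\theta)$ is zero for odd $m$. For $m=2l$ it is the Legendre polynomial $C_l^{1/2}(\cos2\phi)=P_l^{0,0}(\cos2\phi)$. It remains to average the uniformly convergent series of Theorem \ref{main}(1).
\end{proof}

\end{document}
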